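\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{assump}{Assumption}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\rs}{\mathbb{S}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmC}{\mathrm{C}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\spec}{\mathrm{spec}}

\begin{document}

\title{Pulses in two-scale FitzHugh--Nagumo systems:\\ an elementary construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Gurevich and Reichelt showed that every exponentially localized pulse of a finite-dimensional guiding system gives rise to a pulse of the two-scale FitzHugh--Nagumo system. We give a short proof of their theorem, which rests on one scalar integral and Parseval's identity and uses no semigroup theory. The proof also controls the derivative of the inhibitor in a stronger norm. As a consequence, their result on strong exponential stability holds without its additional regularity hypothesis.
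\end{abstract}

\section{Introduction}
\label{sec:intro}

The FitzHugh--Nagumo equations \cite{Fit61,NAY62} describe an excitable medium by means of a fast activator and a slow inhibitor. For constant coefficients, the theory of traveling pulses is classical, see e.g.\ \cite{Has76,Car77} for existence and \cite{Jon84} for stability. A medium with a periodic microstructure of size $\eps>0$ is modeled by
\begin{equation}
\label{eq:eps}
\tag{S$_\eps$}
\begin{aligned}
u^\eps_t & = u^\eps_{xx} + f(u^\eps) - \alpha(\tfrac{x}{\eps}) v^\eps , \\
v^\eps_t & = \left( \eps^2 d(\tfrac{x}{\eps}) v^\eps_x \right)_x - b(\tfrac{x}{\eps}) v^\eps + \beta(\tfrac{x}{\eps}) u^\eps ,
\end{aligned}
\end{equation}
with coefficients defined on the circle $\rs=\rr/\mathbb{Z}$. Gurevich and Reichelt \cite{GR18} proved that, as $\eps\to0$, system \eqref{eq:eps} is approximated on bounded time intervals by the two-scale system
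\begin{equation}
\label{eq:lim}
\tag{S$_0$}
\begin{aligned}
U_t & = U_{xx} + f(U) - \int_0^1 \alpha(y) V(t,x,y) \dd y , \\
V_t & = - \cL V + \beta(y) U ,
\end{aligned}
\end{equation}
in which $\cL V := -(d(y)V_y)_y + b(y) V$ acts on the microscopic variable $y\in\rs$. Their main result \cite[Thm.~3.1]{GR18} concerns the case where $\alpha$ is a finite sum of eigenfunctions of $\cL$. It states that an exponentially localized pulse of a certain ODE system, the \emph{guiding system}, extends to a pulse of \eqref{eq:lim} with exponentially decaying inhibitor.

Fronts in periodic media are surveyed in \cite{Xin00}, and pulses on lattices with periodic coefficients are constructed in \cite{SH19}. Mielke and Reichelt \cite{MR24} eliminate the inhibitor from two-scale systems such as \eqref{eq:lim} and obtain fronts for the resulting equation with memory. For the pulse theorem, the only proof we are aware of is the one in \cite{GR18}. There, $\rmL^2(\rs)$ is split into the guiding modes, a stable subspace, and an unstable subspace, and the inhibitor equation is solved separately on each of them. On the stable subspace, the argument needs the analytic semigroup $e^{-\cL t}$ and a regularity theorem for inhomogeneous evolution equations from \cite{Paz83}. Most of the effort goes into compensating the singularity $t^{-1}$ in the bound for $\cL e^{-\cL t}$.

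Our approach is to write down the whole inhibitor at once. Let $u$ be the activator of the guiding pulse, $c$ its speed, and $(\varphi_n)$ an orthonormal basis of eigenfunctions of $\cL$ with eigenvalues $\mu_n$. Then the inhibitor is
\begin{equation}
\label{eq:formula}
\bv(z,\cdot) = \sum_{n=1}^\infty \left( \int_0^\infty e^{-s}\, u\Big(z-\frac{cs}{\mu_n}\Big) \dd s \right) \frac{(\beta,\varphi_n)}{\mu_n}\, \varphi_n .
\end{equation}
This formula is valid for both signs of $\mu_n$ and also for $c=0$. Each integral is an average of translates of $u$, so it inherits the decay of $u$ and $u'$ \emph{uniformly in $n$}. Parseval's identity then gives the regularity and the decay of $\bv$, while the factor $1/\mu_n$ upgrades both to the graph norm of $\cL$.

The guiding system, and the idea of recovering it from the inhibitor equation by projection, are due to \cite{GR18}. The scalar integral in \eqref{eq:formula} is classical: it is the Laplace representation of the resolvent of the translation group \cite{EN00}, also known as the formal solution of the equation of radiative transfer \cite{Cha60}. Up to a change of variables, it is used in \cite{GR18} for the finitely many guiding modes and in \cite{MR24} to generate memory terms. Our contribution is the observation that this integral, applied to all modes, already proves the theorem.

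\emph{The text is organized as follows.} Section \ref{sec:pulses} begins with the hypotheses. The main theorem is stated and proved in Section \ref{subsec:exist}. In Section \ref{subsec:stab}, which the main theorem does not depend on, we draw a consequence for stability. No result of \cite{GR18} is used in the proofs.

\section{Two-scale pulses}
\label{sec:pulses}

All functions are real-valued. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $\rmL^2(\rs)$. The domain $D(\cL):=\{\varphi\in\rmL^2(\rs) \,|\, \cL\varphi\in\rmL^2(\rs)\}$ carries the graph norm $\|\varphi\|_{D(\cL)}:=(\|\varphi\|^2+\|\cL\varphi\|^2)^{1/2}$, and we abbreviate $\bv(z):=\bv(z,\cdot)$. With $z=x+ct$, a traveling wave $U=u(z)$, $V=\bv(z,y)$ of \eqref{eq:lim} is a solution of
\begin{equation}
\label{eq:co}
\tag{Co-S$_0$}
\begin{aligned}
c u' & = u'' + f(u) - (\bv,\alpha) , \\
c \bv' & = -\cL \bv + u \beta .
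\end{aligned}
\end{equation}

\begin{defin}
\label{def:pulse}
A two-scale pulse is a solution $(c,u,\bv)$ of \eqref{eq:co} with $c\geq0$, $u\in\rmC^2(\rr)$, and $\bv\in\rmC^0(\rr;D(\cL))\cap\rmC^1(\rr;\rmL^2(\rs))$ such that $|u(z)|+\|\bv(z)\|_{D(\cL)}\to0$ as $z\to\pm\infty$.
\end{defin}

This definition and Assumptions \ref{ass:coeff}--\ref{ass:guide} below are taken from \cite{GR18}. We omit only the growth conditions on $f$, which are not needed here.

\begin{assump}
\label{ass:coeff}
We have $f\in\rmC^1(\rr)$, $\alpha,\beta,b\in\rmL^\infty(\rs)$, $d\in\rmC^1(\rs)$, and $0\notin\spec(\cL)$. Furthermore, one of the following holds:
\[
\text{(a)}\quad d>0 \text{ on } \rs , \qquad\qquad
\text{(b)}\quad d\equiv0 \text{ and } b\equiv b_0>0 .
\]
\end{assump}

Thus, $\cL$ is symmetric and $\cL^{-1}:\rmL^2(\rs)\to D(\cL)$ is bounded. Let $\rho$ be the norm of $\cL^{-1}$ as an operator on $\rmL^2(\rs)$. There is an orthonormal basis $(\varphi_n)_{n\geq1}$ of $\rmL^2(\rs)$ with
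\begin{equation}
\label{eq:basis}
\cL\varphi_n=\mu_n\varphi_n, \qquad \mu_n\in\rr, \qquad |\mu_n|\geq 1/\rho .
\end{equation}
Indeed, in case (b) any orthonormal basis will do. In case (a), $D(\cL)=\rmH^2(\rs)$, so $\cL^{-1}$ is compact, and every compact self-adjoint operator on a separable Hilbert space has an orthonormal basis of eigenvectors \cite[Thm.~6.11]{Bre11}.

\subsection{Existence of pulses}
\label{subsec:exist}

\begin{assump}
\label{ass:alpha}
There are linearly independent $\widetilde\alpha_1,\dots,\widetilde\alpha_m\in D(\cL)$ and numbers $\lambda_i>0$ such that $\cL\widetilde\alpha_i=\lambda_i\widetilde\alpha_i$ and $\alpha=\widetilde\alpha_1+\dots+\widetilde\alpha_m$.
\end{assump}

We put $\alpha_i:=\|\widetilde\alpha_i\|$ and $\beta_i:=(\beta,\widetilde\alpha_i)/\alpha_i$.

\begin{assump}
\label{ass:guide}
For some $c\geq0$, the guiding system
\begin{equation}
\label{eq:guide}
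\tag{GS}
\begin{aligned}
c u' & = u'' + f(u) - \sum_{i=1}^m \alpha_i v_i , \\
c v_i' & = -\lambda_i v_i + \beta_i u , \qquad i=1,\dots,m,
\end{aligned}
\end{equation}
has a solution $u,v_1,\dots,v_m\in\rmC^\infty(\rr)$ such that, for some $\sigma>0$, the functions $e^{\sigma|z|}u(z)$, $e^{\sigma|z|}u'(z)$, and $v_i(z)$ tend to zero as $z\to\pm\infty$.
\end{assump}

The next theorem contains \cite[Thm.~3.1]{GR18}. It is slightly stronger: in that paper, $\bv'$ is estimated in $\rmL^2(\rs)$ for general $\beta$, and in $D(\cL)$ only for $\beta\in D(\cL)$.

\begin{theorem}
\label{thm:main}
Suppose that Assumptions \ref{ass:coeff}--\ref{ass:guide} are satisfied, and fix $\gamma\in(0,\sigma]$ with $c\rho\gamma<1$. Then \eqref{eq:lim} has a two-scale pulse $(c,u,\bv)$ whose speed $c$ and activator $u$ are those of Assumption \ref{ass:guide}. The inhibitor belongs to $\rmC^1(\rr;D(\cL))$, and there is $C>0$ such that
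\begin{equation}
\label{eq:est1}
\|\bv(z)\|_{D(\cL)}+\|\bv'(z)\|_{D(\cL)}\leq Ce^{-\gamma|z|} \qquad\text{for } z\in\rr .
\end{equation}
If $\beta\in D(\cL)$, then also
\begin{equation}
\label{eq:est2}
\|\cL\bv(z)\|_{D(\cL)}\leq Ce^{-\gamma|z|} \qquad\text{for } z\in\rr .
\end{equation}
\end{theorem}

\begin{proof}
Set $\theta:=1-c\rho\gamma>0$ and choose $M$ with $|u(z)|+|u'(z)|\leq Me^{-\gamma|z|}$ on $\rr$.

\emph{Step 1: a single mode.} Define
\[
w_n(z):=\int_0^\infty e^{-s}\,u(z-cs/\mu_n)\dd s .
\]
Since $|z-cs/\mu_n|\geq|z|-c\rho s$, the absolute values of the integrand and of its $z$-derivative add up to at most $Me^{-\gamma|z|}e^{-\theta s}$. Hence, we may differentiate under the integral sign, $w_n\in\rmC^1(\rr)$, and
\begin{gather}
|w_n(z)|+|w_n'(z)|\leq \frac{M}{\theta}\,e^{-\gamma|z|} ,
\label{eq:bound}\\
w_n(z)+\frac{c}{\mu_n}w_n'(z)
=-\int_0^\infty \frac{\partial}{\partial s}\Big[e^{-s}\,u(z-cs/\mu_n)\Big]\dd s = u(z) .
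\label{eq:ode}
\end{gather}

\emph{Step 2: summation.} Define
\[
\bw(z):=\sum_{n=1}^\infty w_n(z)\,(\beta,\varphi_n)\,\varphi_n
\qquad\text{and}\qquad \bv(z):=\cL^{-1}\bw(z) .
\]
By \eqref{eq:bound} and $\sum_n(\beta,\varphi_n)^2=\|\beta\|^2<\infty$, this orthogonal series and its termwise derivative converge in $\rmL^2(\rs)$, uniformly in $z$, and both sums have norm at most $\frac{M}{\theta}\|\beta\|e^{-\gamma|z|}$. Thus, $\bw\in\rmC^1(\rr;\rmL^2(\rs))$. As $\cL^{-1}:\rmL^2(\rs)\to D(\cL)$ is bounded, we obtain $\bv\in\rmC^1(\rr;D(\cL))$ and \eqref{eq:est1}. Multiplying \eqref{eq:ode} by $(\beta,\varphi_n)\varphi_n$ and summing gives $\bw+c\cL^{-1}\bw'=u\beta$, that is,
\begin{equation}
\label{eq:inh}
\cL\bv=u\beta-c\bv' .
\end{equation}
This is the second equation of \eqref{eq:co}. If $\beta\in D(\cL)$, then \eqref{eq:est2} follows from \eqref{eq:inh}, \eqref{eq:est1}, and the decay of $u$.

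\emph{Step 3: the activator equation.} Test \eqref{eq:inh} with $\widetilde\alpha_i$, use the symmetry of $\cL$, and compare with the $v_i$-equation in \eqref{eq:guide}. This shows that $h_i:=(\bv,\widetilde\alpha_i)-\alpha_iv_i$ solves $ch_i'=-\lambda_ih_i$. Since $h_i$ is bounded on $\rr$ and $\lambda_i\neq0$, it vanishes identically, that is,
\begin{equation}
\label{eq:proj}
(\bv,\widetilde\alpha_i)=\alpha_iv_i \qquad\text{for } i=1,\dots,m .
\end{equation}
Therefore $(\bv,\alpha)=\sum_i\alpha_iv_i$, and the first equation of \eqref{eq:co} coincides with the first equation of \eqref{eq:guide}.
\end{proof}

\begin{rem}
\begin{enumerate}
\item The singularity $t^{-1}$ is absent because we integrate first and take the supremum over the spectrum afterwards. For $\mu>0$ one has $\int_0^\infty\mu e^{-\mu t}\dd t=1$, whereas $\sup_{\mu>0}\mu e^{-\mu t}=(et)^{-1}$ is not integrable. Parseval's identity permits this order of operations, since the forcing $u(z)\beta$ is a scalar function times a fixed vector.
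\item The inhibitor is uniquely determined by $(c,u)$. If two pulses share $(c,u)$, then the $n$th Fourier coefficient of the difference of their inhibitors is a bounded solution of $ch'=-\mu_nh$, hence zero. In particular, \eqref{eq:formula} represents the pulse found in \cite{GR18}.
\item For $u\not\equiv0$, the hypothesis $\beta\in D(\cL)$ is necessary for \eqref{eq:est2}. This is seen from \eqref{eq:inh} at a point where $u(z)\neq0$.
\item The functions $\widetilde\alpha_i$ need not be mutually orthogonal in Step 3, so repeated eigenvalues $\lambda_i$ require no separate treatment.
\end{enumerate}
\end{rem}

\subsection{Stability of pulses}
\label{subsec:stab}

The guiding pulse $(c,u,v)$ with $v:=(v_1,\dots,v_m)$ is a traveling wave of
\begin{equation}
\label{eq:guidePDE}
\tag{GS-PDE}
U_t=U_{xx}+f(U)-\sum_{i=1}^m\alpha_iV_i , \qquad (V_i)_t=-\lambda_iV_i+\beta_iU .
\end{equation}
As in \cite{GR18}, solutions of \eqref{eq:lim} are classical solutions with values in $\rmL^2(\rr)\times\rmL^2(\rr\times\rs)$: they are continuous for $t\geq0$ and, for $t>0$, continuously differentiable with $U(t)\in\rmH^2(\rr)$ and $V(t)\in\rmL^2(\rr;D(\cL))$. Solutions of \eqref{eq:guidePDE} are understood analogously.

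\begin{defin}
\label{def:stab}
Given a solution $(U,V)$ of \eqref{eq:lim}, a shift $\zeta\in\rr$, and $\XX=\rmL^2(\rs)$ or $\XX=D(\cL)$, let
\[
E_\zeta(t):=\|U(t)-u(\cdot+ct+\zeta)\|_{\rmL^\infty(\rr)}
+\|V(t)-\bv(\cdot+ct+\zeta)\|_{\rmL^\infty(\rr;\XX)} .
\]
The pulse is exponentially stable in $\XX$ if there are $K_1,K_2,K_3,\kappa>0$ with the following property: whenever $E_{z_0}(0)\leq\delta\leq K_1$, some $z_1$ with $|z_1-z_0|\leq K_2\delta$ satisfies $E_{z_1}(t)\leq K_3\delta e^{-\kappa t}$ for all $t\geq0$. Exponential stability of the guiding pulse for \eqref{eq:guidePDE} is defined in the same way, with $v$ in place of $\bv$ and $\XX=\rr^m$.
\end{defin}

In \cite{GR18}, stability in $\rmL^2(\rs)$ is called weak and stability in $D(\cL)$ is called strong. The following result is \cite[Thm.~3.2]{GR18} without the hypothesis $\beta\in D(\cL)$, which is imposed there for strong stability. The reduction in Step 1 of the proof is the one used in that paper.

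\begin{theorem}
\label{thm:stab}
Suppose that Assumptions \ref{ass:coeff}--\ref{ass:guide} are satisfied, that $\spec(\cL)\subset(0,\infty)$, and that the guiding pulse is exponentially stable. Then the pulse of Theorem \ref{thm:main} is exponentially stable in both $\rmL^2(\rs)$ and $D(\cL)$.
\end{theorem}

\begin{proof}
Let $\XX$ be either space, let $K_1,K_2,K_3,\kappa$ be the constants of the guiding pulse, and assume that $E_{z_0}(0)\leq\delta\leq K_1/\sqrt m$.

\emph{Step 1: the activator.} The functions $U$ and $V_i:=(V,\widetilde\alpha_i)/\alpha_i$ solve \eqref{eq:guidePDE}. By \eqref{eq:proj} and the Cauchy--Schwarz inequality, their initial distance from the guiding pulse shifted by $z_0$ is at most $\delta':=\sqrt m\,\delta$. Hence, there is $z_1$ with $|z_1-z_0|\leq K_2\delta'$ such that $g(t,x):=U(t,x)-u(x+ct+z_1)$ satisfies $\|g(t)\|_{\rmL^\infty(\rr)}\leq K_3\delta'e^{-\kappa t}$.

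\emph{Step 2: the inhibitor.} The difference $R(t,x):=V(t,x,\cdot)-\bv(x+ct+z_1)$ solves $R_t=-\cL R+g\beta$. Its Fourier coefficients $R_n:=(R,\varphi_n)$ therefore satisfy, for each $t$ and almost all $x$,
\[
R_n(t,x)=e^{-\mu_nt}R_n(0,x)+(\beta,\varphi_n)\int_0^te^{-\mu_n(t-s)}g(s,x)\dd s .
\]
Put $\kappa_*:=\min\{\kappa,1/(2\rho)\}$. Then $\kappa_*\leq\mu_n/2$, and so
\[
|R_n(t,x)|\leq e^{-\kappa_*t}\Big(|R_n(0,x)|+2K_3\delta'\,\frac{|(\beta,\varphi_n)|}{\mu_n}\Big) .
\]
The norm of $\XX$ is the $\ell^2$-norm of the Fourier coefficients with weights $1$ or $1+\mu_n^2$, respectively. Consequently,
\[
\|R(t,x)\|_\XX\leq e^{-\kappa_*t}\big(\|R(0,x)\|_\XX+2K_3\delta'\|\cL^{-1}\beta\|_\XX\big) .
\]
Finally, \eqref{eq:est1} gives $\|R(0,x)\|_\XX\leq\delta+C|z_1-z_0|\leq\delta+CK_2\delta'$. Together with Step 1, this proves $E_{z_1}(t)\leq K\delta e^{-\kappa_*t}$ with a constant $K$ independent of $\delta$, $z_0$, and the solution.
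\end{proof}

\end{document}
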